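\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\hK}{\widehat{K}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}

\title{Polynomial identities for sums of two Poisson subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Poisson algebra over a field of characteristic zero which is the sum of two subalgebras with polynomial identities satisfies a polynomial identity. This settles the Poisson case of a question of Beidar and Mikhalev that K\k{e}pczyk answered for associative rings. One of the summands may be just a subspace, and the resulting identity is explicit up to an exponent. In the absence of zero divisors the sum has exactly the identities of one of the summands. Examples show that both the characteristic assumption and the Jacobi identity are needed.
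\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $P$ be an algebra and let $A,B\subset P$ be subalgebras such that $P=A+B$ as a vector space. Neither of them is assumed to be an ideal, so there is no evident way to transfer identities from $A$ and $B$ to $P$. The first results of this kind concern associative rings. Kegel~\cite{Kegel} proved that a sum of two nilpotent rings is nilpotent. Bahturin and Giambruno~\cite{BG} proved that a sum of two commutative rings satisfies $[x_1,x_2][x_3,x_4]=0$. The general question was posed by Beidar and Mikhalev~\cite{BM}:
\begin{center}
{\it If $A$ and $B$ satisfy polynomial identities, does $P=A+B$ satisfy a polynomial identity?}
\end{center}
After a series of partial results (see e.g.~\cite{KP}), K\k{e}pczyk~\cite{Kepczyk} gave an affirmative answer for associative rings. The question makes sense for any type of algebras, and the answer depends on the type. It is negative for graded identities of graded algebras~\cite{FK}. For Lie algebras it is raised in~\cite{Zusmanovich} already for nilpotent summands.

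In this paper we answer the question for Poisson algebras. Their identities were studied by Farkas~\cite{Farkas1,Farkas2} and by Mishchenko, Petrogradsky and Regev~\cite{MPR}, but we know of no earlier treatment of sums. It turns out that only one of the summands has to be a subalgebra.

\begin{theorem*}[Theorem~\ref{thm::main}]
Let $P=A+B$ be a Poisson algebra over a field of characteristic zero. Suppose that $B$ is a Poisson subalgebra satisfying a nonzero identity $g$, and that $A$ is a subspace satisfying a nonzero identity $f$. Then $P$ satisfies the nonzero identity
\[
\bigl(f(x_1,\ldots,x_d)\cdot g(y_1,\ldots,y_e)\bigr)^m=0,
\]
where $m$ depends only on $f$ and $g$.
\end{theorem*}

The exponent is needed only because of nilpotent elements. For domains the answer is exact.

\begin{theorem*}[Theorem~\ref{thm::domain}]
Let $P=A+B$ be a Poisson algebra without zero divisors over a field of characteristic zero. Suppose that $B$ is a Poisson subalgebra satisfying a nonzero identity and that $A$ is an arbitrary subspace. Then either every identity of $A$ holds in $P$, or every identity of $B$ holds in $P$.
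\end{theorem*}

This has no counterpart for prime associative algebras. For $n\geq 2$ the algebra of $n\times n$ matrices is the sum of its two triangular subalgebras, and a product of $n$ commutators vanishes on both summands but not on the sum.

The proof takes place in the formal neighbourhood of the generic point of $P$. An identity forces the bracket to have finite rank on $B$. If the rank on $P$ is the same, then $P$ inherits the identities of $B$. Otherwise we construct a formal Hamiltonian derivation $D$ that annihilates $B$ and does not vanish at the generic point. The eigenvectors of $D$ with positive integer eigenvalues span a dense subspace. When an identity of $A$ is evaluated on the $A$-components of such eigenvectors, all terms involving $B$ have smaller eigenvalues than the main term, so they can be removed.

We complement the theorems with examples in which
\begin{itemize}
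\item only one of the two alternatives for domains holds (\S\ref{ex::alt});
\item nilpotent elements destroy both alternatives (\S\ref{ex::nil});
\item the characteristic is positive and the sum satisfies no identity (\S\ref{ex::char});
\item the Jacobi identity is dropped and both theorems fail (\S\ref{ex::jacobi}).
\end{itemize}
We do not settle the question for Lie algebras. Our results give only the special case stated in Corollary~\ref{cor::Lie}.

\subsection{Structure of the paper}
Section~\S\ref{sec::fields} introduces the rank and the formal neighbourhood of the generic point.
\\
Section~\S\ref{sec::rank} recalls why an identity bounds the rank.
\\
Section~\S\ref{sec::finite} deals with subalgebras of finite rank and constructs the derivation $D$.
\\
Section~\S\ref{sec::sums} contains the eigenvalue argument, the main theorems and their corollaries.
\\
The examples are collected in Section~\S\ref{sec::examples}.

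\section*{Notation}
Unless stated otherwise, everything is defined over a field $\kk$ of characteristic zero. A \emph{Poisson algebra} is a commutative associative algebra with a Lie bracket $\{-,-\}$ that is a derivation in each argument. Algebras and subalgebras are not required to have a unit. A \emph{Poisson subalgebra} is closed under both operations, and a \emph{Lie subalgebra} is closed under the bracket. A \emph{Poisson domain} is a nonzero Poisson algebra without zero divisors.

Let $\calL$ be the free Lie algebra on $x_1,x_2,\ldots$. A \emph{Poisson polynomial} is an element of the free Poisson algebra on these generators, that is, of the augmentation ideal of the symmetric algebra $S(\calL)$. In particular, a product of nonzero Poisson polynomials is nonzero.

For a subspace $V$ of a Poisson algebra, $\Id(V)$ denotes the set of Poisson polynomials that vanish whenever all arguments are taken from $V$. We say that $V$ is \emph{PI} if $\Id(V)\neq 0$. Linearization uses only linear substitutions, so $\Id(V)$ is determined by its multilinear elements.

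We write $\calH_n$ for the polynomial algebra in $p_1,\ldots,p_n,q_1,\ldots,q_n$ with the bracket
\[
\{p_i,q_j\}=\delta_{ij},\qquad \{p_i,p_j\}=\{q_i,q_j\}=0.
\]

\section{Poisson fields and the generic point}
\label{sec::fields}

The bracket of a Poisson domain extends uniquely to its field of fractions. Throughout Sections~\S\ref{sec::fields}--\S\ref{sec::finite} we fix a Poisson field $K\supset\kk$. It may have infinite transcendence degree.

\subsection{Rank of a subspace}
For $y\in K$ let $X_y:=\{y,-\}$ be the corresponding derivation of $K$. For a subspace $V\subset K$ let $T_V$ be the $K$-linear span of the derivations $X_v$, $v\in V$. By the Leibniz rule, $T_V$ does not change if $V$ is replaced by the subfield generated by $\kk$ and $V$.

The space $T:=T_K$ carries the alternating $K$-bilinear form
\[
\omega\Bigl(\sum_i c_iX_{y_i},\sum_j c'_jX_{z_j}\Bigr):=\sum_{i,j}c_ic'_j\{y_i,z_j\}.
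\]
It satisfies $\omega(\xi,X_z)=\xi(z)$. Together with skew-symmetry, this shows that $\omega$ is well defined and nondegenerate.

\begin{definition}
The \emph{rank} of a subspace $V\subset K$ is the rank of $\omega$ on $T_V$:
\[
\rk V:=\dim_K T_V/(T_V\cap T_V^{\perp})\in\{0,2,4,\ldots,\infty\}.
\]
\end{definition}
In particular, $\rk K=\dim_KT$.

\subsection{Formal neighbourhood of the generic point}
Consider $R:=K\otimes_\kk K$ as a Poisson algebra over the left copy of $K$:
\[
\{c\otimes y,c'\otimes z\}:=cc'\otimes\{y,z\}.
\]
Let $\frm$ be the kernel of the multiplication map $\mu\colon R\to K$. We put
\[
\hK:=\varprojlim R/\frm^n,\qquad F^n:=\ker(\hK\to R/\frm^n)\ \text{ for } n>0,\qquad F^n:=\hK\ \text{ for }n\leq 0.
\]
The ideals $F^n$ define a complete separated topology on $\hK$, and for $n>0$ the ideal $F^n$ is the closure of the image of $\frm^n$. The ring $\hK$ is local, with residue map $\mu\colon\hK\to K$.

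The Leibniz rule gives $\{R,\frm^j\}\subset\frm^{j-1}$ and $\{\frm^i,\frm^j\}\subset\frm^{i+j-2}$ for $i,j\geq1$. Hence the bracket extends continuously to $\hK$, and for all integers $i,j$ we have
\begin{equation}
\label{eq::filtration}
F^iF^j\subset F^{i+j},\qquad \{\hK,F^j\}\subset F^{j-1},\qquad \{F^i,F^j\}\subset F^{i+j-2}.
\end{equation}
Similarly, every $\kk$-linear derivation $\partial$ of $K$ gives a continuous $K$-linear derivation $\widetilde\partial$ of $\hK$ extending $1\otimes\partial$.

For $y\in K$ we use the following elements of $\hK$:
\[
\widetilde y:=1\otimes y,\qquad y^\circ:=1\otimes y-y\otimes 1\in F^1.
\]
For a subspace $V\subset K$ we denote by $\widehat V\subset\hK$ the closure of the $K$-linear span of the elements $\widetilde v$, $v\in V$.

\begin{lemma}
\label{lem::closure}
Let $V\subset K$ be a subspace.
\begin{enumerate}
\item We have $\Id(\widehat V)=\Id(V)$.
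\item If $V$ is nonzero and closed under multiplication, and $E\subset K$ is its field of fractions, then $\widehat V=\widehat E$. In particular, $\widehat V$ contains $1$ and all $v^\circ$ with $v\in V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A multilinear identity of $V$ holds on $\widehat V$ by $K$-linearity and continuity. The converse follows from $\mu(f(\widetilde v_1,\ldots,\widetilde v_d))=f(v_1,\ldots,v_d)$.

(2) The subspace $\widehat V$ is closed under multiplication. For a nonzero $v\in V$ it contains $z:=v^{-1}\otimes v\in 1+F^1$. The elements $1-(1-z)^n$ lie in $\widehat V$ and converge to $1$, so $1\in\widehat V$. Consequently $z^{-1}=\sum_{n\geq0}(1-z)^n$ lies in $\widehat V$, and so does $1\otimes v^{-1}$.
\end{proof}

\section{Recollection on identities and rank}
\label{sec::rank}

The two statements of this section are known in substance, see~\cite{Farkas1,Farkas2,MPR}. We include proofs in order to cover algebras without unit and the example in~\S\ref{ex::char}.

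\begin{lemma}
\label{lem::noidentity}
Let $f(x_1,\ldots,x_d)$ be a nonzero Poisson polynomial over an infinite field $\FF$ of any characteristic. Then for some $n$ there are $h_1,\ldots,h_d\in\calH_n$, with coefficients in $\FF$, such that $f(h_1,\ldots,h_d)$ has a nonzero constant term.
\end{lemma}
\begin{proof}
Write $f=\Phi(w_1,\ldots,w_s)$, where $\Phi$ is a nonzero commutative polynomial and the $w_j$ are linearly independent Lie polynomials in $x_1,\ldots,x_d$ of degree at most $e$. Choose $c_j\in\FF$ with $\Phi(c_1,\ldots,c_s)\neq0$.

Let $W$ be the quotient of the free unital associative algebra $\FF\langle x_1,\ldots,x_d\rangle$ by the words of length greater than $e$. The $w_j$ remain linearly independent in $W$, so there is $\varphi\in W^*$ with $\varphi(w_j)=c_j$ for all $j$.

Put $n=\dim W$. Let $p_i$ be linear coordinates on $W$ and let $q_i$ be the dual coordinates on $W^*$. This identifies $\calH_n$ with the algebra of polynomial functions on $W^*\oplus W$. For a Lie polynomial $w$ put $h_w(\psi,v):=\psi(wv)$. Then $\{h_w,h_{w'}\}=h_{[w,w']}$. Therefore the value of $f(h_{x_1},\ldots,h_{x_d})$ at the point $(\varphi,1)$ is $\Phi(c_1,\ldots,c_s)\neq0$. Translations preserve the bracket, so we may move this point to the origin.
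\end{proof}

A nonzero multilinear Poisson polynomial is uniquely a sum $g=g_0+\ldots+g_s$, where $g_s\neq0$ and every monomial of $g_j$ contains exactly $j$ brackets. We call $g_s$ the \emph{leading part} of $g$.

\begin{proposition}
\label{prp::rank}
Let $B\subset K$ be a Poisson subalgebra with $\rk B\geq 2n>0$. Then the leading part of every nonzero multilinear identity of $B$ is an identity of $\calH_n$. In particular, every PI Poisson subalgebra of $K$ has finite rank.
\end{proposition}
\begin{proof}
For $b,b'\in B$ we have $\mu\{b^\circ,b'^\circ\}=\omega(X_b,X_{b'})$. Since $\rk B\geq 2n$, there are $K$-linear combinations $\mathbf p_1,\ldots,\mathbf p_n,\mathbf q_1,\ldots,\mathbf q_n$ of the elements $b^\circ$ that satisfy the bracket relations of $\calH_n$ modulo $F^1$. By Lemma~\ref{lem::closure}, the substitution $p_i\mapsto\mathbf p_i$, $q_i\mapsto\mathbf q_i$ defines a unital homomorphism of commutative algebras $\theta\colon\calH_n\to\widehat B$.

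By~\eqref{eq::filtration}, the algebra $\gr\hK=\bigoplus_iF^i/F^{i+1}$ is a Poisson algebra whose bracket has degree $-2$. The map $\calH_n\to\gr\hK$ induced by $\theta$ respects the brackets of generators, so it is a homomorphism of Poisson algebras.

Let $g=g_0+\ldots+g_s$ be a multilinear identity of $B$, and let $h_1,\ldots,h_d\in\calH_n$ be homogeneous polynomials whose degrees add up to $2s$. Then $g_s(h_1,\ldots,h_d)$ is a constant, and it equals $\mu(g_s(\theta h_1,\ldots,\theta h_d))$. For $j<s$ we have $g_j(\theta h_1,\ldots,\theta h_d)\in F^{2s-2j}\subset F^1$. As $g$ vanishes on $\widehat B$, the constant is zero.

By multilinearity, every value of $g_s$ on $\calH_n$ has zero constant term. Applying translations, we see that $g_s$ vanishes on $\calH_n$. The last assertion now follows from Lemma~\ref{lem::noidentity}.
\end{proof}

\section{Subalgebras of finite rank}
\label{sec::finite}

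In this section $B\subset K$ is a Lie subalgebra of finite rank $r$, and $E\subset K$ is the subfield generated by $\kk$ and $B$. The field $E$ is closed under the bracket, and $T_E=T_B$. The construction below is an algebraic form of a step in Weinstein's splitting theorem~\cite{Weinstein}; see also~\cite{Kaledin} for a formal version of that theorem.

\subsection{Commuting derivations}
Choose $u_1,\ldots,u_r\in B$ such that the matrix $(\{u_i,u_j\})$ is invertible, and let $(c_{ij})$ be its inverse. The entries $c_{ij}$ lie in $E$. The derivations
\[
\partial_i:=\sum_jc_{ij}X_{u_j},\qquad i=1,\ldots,r,
\]
preserve $E$ and satisfy $\partial_iu_j=\delta_{ij}$. They form a basis of $U:=\sum_jKX_{u_j}\subset T_B$. We put
\[
M:=\begin{cases}K,&\text{if }T_B=U,\\ E,&\text{if }T_B\neq U.\end{cases}
\]

\begin{lemma}
\label{lem::frame}
The derivations $\partial_1,\ldots,\partial_r$ commute on $M$, and
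\begin{equation}
\label{eq::frame}
\{b,y\}=\sum_{i}\{b,u_i\}\,\partial_iy\qquad\text{for all } b\in E,\ y\in M.
\end{equation}
\end{lemma}
\begin{proof}
The derivation $\xi:=X_b-\sum_i\{b,u_i\}\partial_i$ annihilates every $u_j$, so $\xi\in T_B\cap U^\perp$. The form $\omega$ is nondegenerate on $U$. If $T_B=U$, this gives $\xi=0$. In general, $\dim U$ equals the rank of $\omega$ on $T_B$, so $T_B\cap U^\perp$ is the radical of $\omega$ on $T_B$. Thus $\xi(y)=\omega(\xi,X_y)=0$ for all $y\in E$. This proves~\eqref{eq::frame} in both cases.

By the Jacobi identity, $[\partial_i,\partial_j]$ is an $E$-linear combination of the derivations $X_{u_k}$ and $X_{\{u_k,u_l\}}$. By~\eqref{eq::frame}, its restriction to $M$ is an $E$-linear combination of $\partial_1,\ldots,\partial_r$. It annihilates all $u_k$, so all the coefficients vanish.
\end{proof}

We use multi-index notation: for $\nu\in\mathbb{Z}_{\geq0}^r$ we write $\partial^\nu=\prod_i\partial_i^{\nu_i}$ and $(u^\circ)^\nu=\prod_i(u_i^\circ)^{\nu_i}$. Note that $\widetilde\partial_iu_j^\circ=\delta_{ij}$.

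\subsection{Subalgebras of full rank}

\begin{proposition}
\label{prp::full}
Let $B\subset K$ be a nonzero Poisson subalgebra with $\rk B=\rk K<\infty$. Then $\Id(B)=\Id(K)$.
\end{proposition}
\begin{proof}
Here $T=T_B=U$. Hence the $\partial_i$ commute on $K$, and
\[
\{y,z\}=\sum_{i,j}\{u_i,u_j\}\,\partial_iy\,\partial_jz\qquad\text{for all }y,z\in K.
\]
Therefore a multilinear Poisson polynomial $g$ acts on $K$ as a polydifferential operator:
\[
g(y_1,\ldots,y_d)=\sum_{\nu^1,\ldots,\nu^d}c_{\nu^1,\ldots,\nu^d}\,\partial^{\nu^1}y_1\cdots\partial^{\nu^d}y_d,\qquad c_{\nu^1,\ldots,\nu^d}\in K.
\]
The same finite sum, with $\widetilde c$ and $\widetilde\partial$ in place of $c$ and $\partial$, describes the action of $g$ on $\hK$. By Lemma~\ref{lem::closure}, the elements $y_i=(u^\circ)^{\nu^i}/\nu^i!$ lie in $\widehat B$. For these elements, $\mu(g(y_1,\ldots,y_d))=c_{\nu^1,\ldots,\nu^d}$. If $g\in\Id(B)=\Id(\widehat B)$, then all the coefficients vanish, and so $g\in\Id(K)$.
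\end{proof}

\subsection{Subalgebras of smaller rank}

\begin{proposition}
\label{prp::hamiltonian}
Let $B\subset K$ be a Lie subalgebra of finite rank with $\rk B<\rk K$. Then there are $H\in\hK$ and $w\in F^1$ such that $\{H,\widehat B\}=0$ and $\{H,w\}$ is invertible.
\end{proposition}
\begin{proof}
We have $U\neq T$. By the definition of $M$, in both cases there is $y\in M$ with $X_y\notin U$. Put
\[
H:=\sum_{\nu}\frac{(-1)^{|\nu|}}{\nu!}\,(u^\circ)^\nu\,\widetilde{\partial^\nu y}.
\]
The term with index $\nu$ lies in $F^{|\nu|}$, so the series converges to an element of $\widehat M$. Since the $\partial_i$ commute on $M$, the terms of $\widetilde\partial_iH$ cancel in pairs, and $\widetilde\partial_iH=0$.

Formula~\eqref{eq::frame} extends to $\widehat M$ by $K$-linearity and continuity. Thus, for every $b\in B$,
\[
\{\widetilde b,H\}=\sum_i\widetilde{\{b,u_i\}}\;\widetilde\partial_iH=0.
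\]
Hence $\{H,\widehat B\}=0$.

Finally, $H\equiv\widetilde y-\sum_iu_i^\circ\,\widetilde{\partial_iy}$ modulo $F^2$. By~\eqref{eq::filtration}, for $z\in K$ we get
\[
\mu\{H,z^\circ\}=\Bigl(X_y-\sum_i(\partial_iy)X_{u_i}\Bigr)(z).
\]
As $X_y\notin U$, the right hand side is nonzero for some $z$. We take $w=z^\circ$.
\end{proof}

\section{Identities of a sum}
\label{sec::sums}

\subsection{Eigenvectors of a nonvanishing derivation}
The next lemma is a consequence of the classical rectification of a vector field by means of the Taylor formula.

\begin{lemma}
\label{lem::dense}
Let $D$ be a continuous $K$-linear derivation of the commutative algebra $\hK$. Suppose that $Dw$ is invertible for some $w\in F^1$. Then the eigenvectors of $D$ with positive integer eigenvalues span a dense subspace of $\hK$.
\end{lemma}
\begin{proof}
The derivation $\delta:=(Dw)^{-1}D$ satisfies $\delta w=1$. The series
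\[
\tau:=\sum_{n\geq0}\frac{(-1)^nw^{n+1}}{(n+1)!}\,\delta^n\bigl((Dw)^{-1}\bigr)
\]
converges to an element of $F^1$. The series for $\delta\tau$ telescopes to $(Dw)^{-1}$, so $D\tau=1$.

For $h\in\hK$ put $\pi(h):=\sum_{n\geq0}\frac{(-\tau)^n}{n!}D^nh$. Then $D\pi(h)=0$, and the binomial formula gives
\[
h=\sum_{n\geq0}\frac{\tau^n}{n!}\,\pi(D^nh).
\]
Thus the subspaces $\tau^n\ker D$, $n\geq 0$, span a dense subspace.

In the power series ring $\mathbb{Q}[[s]]$ the exponentials $e^{ts}$, $t=1,2,\ldots$, span the dense subspace $e^s\,\mathbb{Q}[e^s-1]$. Hence every $\tau^n$ is a limit of linear combinations of the elements $e^{t\tau}$ with $t\geq1$. It remains to note that $D$ acts on $e^{t\tau}\ker D$ by the scalar $t$.
\end{proof}

\subsection{Main theorem for Poisson domains}

\begin{proposition}
\label{prp::complement}
Let $P$ be a Poisson domain and let $B\subset P$ be a Lie subalgebra of finite rank with $\rk B<\rk P$. Then $\Id(A)=\Id(P)$ for every subspace $A$ such that $P=A+B$.
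\end{proposition}
\begin{proof}
Let $K$ be the field of fractions of $P$, so that $\rk K=\rk P$. Take $H$ from Proposition~\ref{prp::hamiltonian} and put $D:=\{H,-\}$. Then $D$ is a derivation of both the product and the bracket of $\hK$. It annihilates $\widehat B$, and $DF^n\subset F^{n-1}$ for all $n$.

Let $f\in\Id(A)$ be multilinear of degree $d$. Consider $z_1,\ldots,z_d\in\hK$ with $Dz_i=t_iz_i$, where the $t_i$ are positive integers, and put $t:=t_1+\ldots+t_d$. We claim that $f(z_1,\ldots,z_d)=0$.

Fix an integer $N$. By Lemma~\ref{lem::closure} we have $\widehat P=\hK$. Since $P=A+B$, we can write
\[
z_i=a_i+b_i+\varepsilon_i,\qquad a_i\in\widehat A,\quad b_i\in\widehat B,\quad\varepsilon_i\in F^N.
\]
The polynomial $f$ vanishes on $\widehat A$, and each of its monomials contains fewer than $d$ brackets. Therefore~\eqref{eq::filtration} gives
\begin{equation}
\label{eq::approx}
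f(z_1-b_1,\ldots,z_d-b_d)=f(a_1+\varepsilon_1,\ldots,a_d+\varepsilon_d)\in F^{N-d}.
\end{equation}
Expand the left hand side as $\sum_If_I$. Here $I$ runs over the subsets of $\{1,\ldots,d\}$, and $f_I$ is the value of $f$ whose $i$-th argument is $z_i$ for $i\in I$ and $-b_i$ for $i\notin I$. As $Db_i=0$, we have
\[
Df_I=\Bigl(\sum_{i\in I}t_i\Bigr)f_I.
\]
For a proper subset $I$ this eigenvalue belongs to $\{0,1,\ldots,t-1\}$. Applying $D(D-1)\cdots(D-t+1)$ to~\eqref{eq::approx}, we obtain
\[
t!\,f(z_1,\ldots,z_d)\in F^{N-d-t}.
\]
Neither the left hand side nor $d+t$ depends on $N$, so the claim follows.

By Lemma~\ref{lem::dense}, multilinearity and continuity, $f$ vanishes on $\hK$. Hence $f\in\Id(P)$ by Lemma~\ref{lem::closure}.
\end{proof}

\begin{theorem}
\label{thm::domain}
Let $P=A+B$ be a Poisson domain, where $B$ is a PI Poisson subalgebra and $A$ is a subspace. Then $\Id(P)=\Id(A)$ or $\Id(P)=\Id(B)$.
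\end{theorem}
\begin{proof}
If $B=0$, then $P=A$. Otherwise $B$ has finite rank by Proposition~\ref{prp::rank}. If $\rk B=\rk P$, then $\Id(P)=\Id(B)$ by Proposition~\ref{prp::full}. If $\rk B<\rk P$, then $\Id(P)=\Id(A)$ by Proposition~\ref{prp::complement}.
\end{proof}

\begin{corollary}
Under the assumptions of Theorem~\ref{thm::domain} we have $\rk P=\max(\rk A,\rk B)$.
\end{corollary}
\begin{proof}
A subspace has rank less than $2n$ if and only if the Pfaffian of the matrix $(\{x_i,x_j\})_{i,j\leq 2n}$ is one of its identities. So subspaces with the same identities have the same rank.
\end{proof}

\subsection{Main theorem for arbitrary Poisson algebras}
We need the following standard fact (see e.g.~\cite[\S3.3]{Dixmier}).

\begin{lemma}
\label{lem::nil}
If an element of a Poisson algebra $P$ vanishes in every quotient of $P$ that is a Poisson domain, then it is nilpotent.
\end{lemma}
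\begin{proof}
Adjoin a unit to get $P^\sharp=\kk\oplus P$. Let $\frp$ be a minimal prime ideal of the commutative ring $P^\sharp$, and let $\delta$ be a derivation of this ring. The map
\[
P^\sharp\to(P^\sharp/\frp)[[s]],\qquad x\mapsto\sum_{n\geq0}\frac{s^n}{n!}\,\delta^nx,
\]
is a ring homomorphism. Its kernel is prime, $\delta$-stable and contained in $\frp$, so it equals $\frp$. Thus $\frp$ is a Poisson ideal, and the image of $P$ in $P^\sharp/\frp$ is either zero or a Poisson domain. The element in question therefore lies in all minimal prime ideals.
\end{proof}

\begin{theorem}
\label{thm::main}
Let $f(x_1,\ldots,x_d)$ and $g(y_1,\ldots,y_e)$ be nonzero Poisson polynomials. Let $h$ be a Poisson polynomial that vanishes on every Poisson domain satisfying $f$ and on every Poisson domain satisfying $g$; for example, $h=f\cdot g$. Then there is $m=m(f,g,h)$ such that $h^m$ is an identity of every Poisson algebra $P=A+B$ in which $A$ is a subspace satisfying $f$ and $B$ is a Poisson subalgebra satisfying $g$.

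In particular, a Poisson algebra that is the sum of two PI Poisson subalgebras is PI.
\end{theorem}
\begin{proof}
Let $\bar P$ be a quotient of $P$ that is a Poisson domain. It is the sum of the images of $A$ and $B$, and these images satisfy $f$ and $g$ respectively. By Theorem~\ref{thm::domain}, $\bar P$ satisfies $f$ or $g$, and hence it satisfies $h$. By Lemma~\ref{lem::nil}, every value of $h$ on $P$ is nilpotent.

The exponent is made uniform by the direct product argument of Amitsur (cf.~\cite{Rowen}). Suppose that for every $m$ there are an algebra $P_m=A_m+B_m$ as in the statement and a value $h_m\in P_m$ of $h$ with $h_m^m\neq0$. The decomposition
\[
\prod_mP_m=\prod_mA_m+\prod_mB_m
\]
again satisfies the assumptions. But $(h_m)_m$ is a value of $h$ that is not nilpotent, which contradicts the first paragraph.

The last assertion holds because $(f\cdot g)^m\neq0$ in $S(\calL)$.
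\end{proof}

The second item of the next corollary is a Poisson analogue of the theorems of~\cite{Kegel} and~\cite{BG}.

\begin{corollary}
\label{cor::Kegel}
Let $P=A+B$ be a sum of two Poisson subalgebras.
\begin{enumerate}
\item If $A$ and $B$ satisfy the same identity $f$, then $P$ satisfies $f^m=0$, where $m$ depends only on $f$.
\item If $A$ and $B$ are solvable as Lie algebras, then $P$ satisfies $\{x_1,x_2\}^m=0$, where $m$ depends only on their derived lengths.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), take $h=g=f$ in Theorem~\ref{thm::main}.

For (2), note that solvability of a given derived length is expressed by a multilinear Lie polynomial, which is its own leading part. This polynomial does not vanish on $\calH_1\supset\mathfrak{sl}_2$. By Proposition~\ref{prp::rank}, a Poisson domain satisfying it has rank zero, that is, zero bracket. So we may take $h=\{x_1,x_2\}$.
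\end{proof}

\begin{corollary}
\label{cor::Lie}
Let $P$ be a Poisson algebra without nonzero nilpotent elements. Suppose that $P$ is the sum of two Lie subalgebras satisfying nonzero Lie identities, and that one of them is closed under the product. Then $P$ satisfies a nonzero Lie identity.
\end{corollary}
\begin{proof}
Write the two identities $f$ and $g$ in disjoint sets of variables. Then $h=\{f,g\}$ is a nonzero Lie polynomial to which Theorem~\ref{thm::main} applies. Its values on $P$ are nilpotent, hence zero.
\end{proof}

\section{Examples}
\label{sec::examples}

\subsection{The two alternatives}
\label{ex::alt}
The algebra $\calH_1=\kk[p,q]$ is the sum of the Poisson subalgebras $p\,\kk[p,q]$ and $\kk[q]$. Both are PI, as they have finite rank. The first has the same identities as $\calH_1$ by Proposition~\ref{prp::full}, while the second has zero bracket. Either of them may be taken as $B$, so neither alternative in Theorem~\ref{thm::domain} can be omitted.

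\subsection{Nilpotent elements}
\label{ex::nil}
Every Lie algebra is a Poisson algebra with zero product. In this way $P=\mathfrak{sl}_2$ is the sum of two Poisson subalgebras, namely two opposite Borel subalgebras. Both satisfy $\{\{x_1,x_2\},\{x_3,x_4\}\}=0$, and $P$ does not. Thus Theorem~\ref{thm::domain} requires an assumption on zero divisors, and the exponents in Corollary~\ref{cor::Kegel} cannot be dropped.

The example also explains why Theorem~\ref{thm::main} says nothing about general Lie algebras: the identity it produces holds trivially when the product is zero.

\subsection{Positive characteristic}
\label{ex::char}

\begin{proposition}
Over every infinite field $\FF$ of characteristic $\ell>0$ there is a Poisson algebra that is the sum of two PI Poisson subalgebras and satisfies no nonzero identity.
\end{proposition}
\begin{proof}
All $\ell$-th powers are central for the bracket. Hence the brackets of the algebras $\calH_n$ define a Poisson structure on
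\[
P:=\FF[p_i,q_i\mid i\geq1]/(p_i^\ell,q_i^\ell\mid i\geq1).
\]
Constant terms survive in this quotient, so $P$ satisfies no nonzero identity by Lemma~\ref{lem::noidentity}.

Let $J$ be the ideal of the commutative algebra $P$ generated by the $p_i$. It is closed under the bracket, and the $\ell$-th power of each of its elements is zero. Therefore the Poisson subalgebra $A:=\FF+J$ satisfies $\{x_1,x_2\}^\ell=0$. The unital subalgebra $B$ generated by the $q_i$ satisfies $\{x_1,x_2\}=0$, and $P=A+B$.
\end{proof}

The identity of $A$ in this example is not multilinear. We do not know what happens in positive characteristic when both summands satisfy multilinear identities.

\subsection{Brackets without the Jacobi identity}
\label{ex::jacobi}
A commutative algebra with an anticommutative bracket that satisfies only the Leibniz rule is called a generic Poisson algebra (see e.g.~\cite{KMS}). Theorems~\ref{thm::domain} and~\ref{thm::main} fail for such algebras.

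\begin{proposition}
There is a generic Poisson field that contains every $\calH_n$ and is the sum of two subfields with zero bracket.
\end{proposition}
\begin{proof}
A generic Poisson bracket on a field $K\supset\kk$ is the same as an alternating form on the space of differentials $\Omega_{K/\kk}$. Suppose that $K$ is generated by subfields $A,B\supset\kk$ with zero bracket. Then $\Omega_{K/\kk}$ is the sum of the isotropic subspaces $K\,dA$ and $K\,dB$. For each $x\in K$ choose a decomposition $dx=\alpha_x+\beta_x$ with $\alpha_x\in K\,dA$ and $\beta_x\in K\,dB$.

Adjoin independent variables $t_x$, $x\in K$, and put
\[
K':=K(t_x\mid x\in K),\qquad A':=A(t_x\mid x\in K),\qquad B':=B(x-t_x\mid x\in K).
\]
Extend the bracket to $K'$ by pulling the form back along the retraction
\[
\Omega_{K'/\kk}\to K'\otimes_K\Omega_{K/\kk},\qquad dt_x\mapsto\alpha_x.
\]
This retraction sends $d(x-t_x)$ to $\beta_x$. Hence $A'$ and $B'$ have zero bracket. They generate $K'$, and $K\subset A'+B'$.

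Start from $K=\kk(p_i,q_i\mid i\geq1)$ with the standard bracket, where $A$ is generated by the $p_i$ and $B$ by the $q_i$. Iterate the construction countably many times and take the union.
\end{proof}

\end{document}
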